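\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\cal A}}
\def\SS{\mathfrak{S}}
\def\sys{\operatorname{sys}}
\def\dias{\operatorname{dias}}
\def\Per{\operatorname{Per}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\epsilon{\varepsilon}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\square$\medskip}

\title{On the systole of the sphere near the Calabi--Croke metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Calabi--Croke conjecture predicts that the ratio of the area of a Riemannian $2$-sphere to the square of its systole is at least $1/(2\sqrt3)$, the value taken by a doubled equilateral triangle. The known local versions of this conjecture keep the three conical singularities, and so apply to no smooth metric. We prove the conjectured inequality for all smooth metrics with a given lower curvature bound that are close enough to the doubled triangle in the Gromov--Hausdorff topology. As a consequence, it holds for every sufficiently thin convex surface in $\R^3$.
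\end{abstract}

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $S^2$. Its {\it systole} $\sys(g)$ is the length of its shortest non-constant closed geodesic, and its {\it systolic area} is
$$
\SS(g)=\frac{\A(g)}{\sys(g)^2},
$$
where $\A(g)$ is the area. C.~Croke \cite{Cr88} proved that $\SS$ has a positive lower bound, and R.~Rotman \cite{Ro} obtained $\SS\geq 1/32$. The main open problem of the subject is the conjecture of Calabi and Croke:
$$
\SS(g)\geq \frac{1}{2\sqrt3}\qquad\text{for every smooth metric } g \text{ on } S^2 .
$$
The right-hand side is the value for the {\it Calabi--Croke sphere} $\Sigma$, the double of an equilateral triangle of side $1$. This surface has area $\sqrt3/2$ and systole $\sqrt3$. It is flat except at three vertices, each of curvature $4\pi/3$.

\bigskip

Two metrics have been studied locally. The round metric, for which $\SS=1/\pi$, was shown to be critical by F.~Balacheff \cite{Ba06}. A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao \cite{ABHS} then proved that it is a local minimum in the $C^2$ topology. At $\Sigma$, local minimality was established by Balacheff \cite{Ba10} for $C^1$-small conformal factors, and by S.~Sabourau \cite{Sa} in the Lipschitz topology.

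However, a metric which is Lipschitz-close to $\Sigma$ still has three conical points, of angle close to $2\pi/3$. The neighbourhoods in \cite{Ba10,Sa} therefore contain none of the smooth metrics that the conjecture is about. They leave open the possibility that a well-chosen rounding of the vertices gives a counterexample. Our result rules this out under an arbitrary lower bound on the Gauss curvature $K$. We state it for the {\it diastole} $\dias(g)$, a minimax length recalled in Section 2.1, which is at least $\sys(g)$.

\bigskip

\noindent{\bf Theorem} {\it For every $\Lambda\geq0$ there is $\epsilon>0$ with the following property. If $g$ is a smooth metric on $S^2$ with $K\geq-\Lambda$, and $(S^2,g)$ is at Gromov--Hausdorff distance less than $\epsilon$ from $\Sigma$, then
$$
\SS(g)\geq\frac{\A(g)}{\dias(g)^2}>\frac{1}{2\sqrt3}.
$$}

\bigskip

The constant is optimal in every neighbourhood of $\Sigma$, since it is approached by convex smoothings of $\Sigma$ (see \cite{Cr88}). No upper curvature bound, convexity or symmetry is assumed. The curvature of a vertex may be spread out in any way, over any number of scales.

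For convex surfaces we deduce a statement which does not mention $\Sigma$.

\bigskip

\noindent{\bf Corollary} {\it There is $\epsilon>0$ such that every smooth closed convex surface in $\R^3$, of Euclidean diameter $d$ and lying between two parallel planes at distance $\epsilon d$, satisfies $\SS>1/(2\sqrt3)$.}

\bigskip

We do not prove the global conjecture, even for convex surfaces.

As in \cite{Ba10,Sa}, the proof starts from Loewner's argument on a torus which covers the sphere three times. This argument controls the closed lines of the torus that avoid the smoothed vertices. If the smoothing takes place at scale $r$, the remaining lines may cause a loss of order $r^2$, and the remainder term in Loewner's inequality is only of the same order. The new point is a gain of order $r$ in length: spreading out a vertex always shortens a suitable curve passing through it. This gain is carried by enough lines to outweigh the loss.

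\bigskip

The theorem is proved in Section 2 and the corollary in Section 3. Section 4 contains some remarks and questions.

\section{Local study of the systolic area and the covering torus}

The theorem follows from the next statement.

\bigskip

\noindent{\bf Proposition} {\it Let $g_n$ be smooth metrics on $S^2$, of area $\sqrt3/2$ and curvature $K\geq-\Lambda$, converging to $\Sigma$ in the Gromov--Hausdorff sense. Then $\dias(g_n)<\sqrt3$ for all large $n$.}

\bigskip

Indeed, if the theorem failed, there would be a sequence of counterexamples converging to $\Sigma$. Their areas tend to $\sqrt3/2$ by Theorem \ref{conv} below. After rescaling them by factors tending to $1$, and doubling $\Lambda$, we would contradict the proposition.

To prove the proposition we assume, after extraction, that
$$
\dias(g_n)\geq\sqrt3\qquad\text{for all } n .
$$
We shall attach to $g_n$ a scale $r>0$, tending to $0$, and a family of closed curves indexed by $t\in\R/\frac32\Z$, of lengths $\ell(t)$. We then prove the two incompatible statements
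\begin{equation}\label{upper}
\int_0^{3/2}\bigl(\ell(t)-\sqrt3\bigr)_+\,dt\leq Cr^2
\end{equation}
and, along a subsequence,
\begin{equation}\label{lower}
\frac1{r^2}\int_0^{3/2}\bigl(\ell(t)-\sqrt3\bigr)_+\,dt\longrightarrow+\infty .
\end{equation}
The index $n$ is usually omitted and is always taken large. The letter $C$ denotes constants independent of $n$, and $o(1)$ refers to $n\to\infty$.

\subsection{Background and notation}

\noindent{\bf The diastole.} A {\it sweepout} is a one-parameter family of sets of finite perimeter which goes from $\emptyset$ to $S^2$ and is continuous for the area of the symmetric difference. The diastole is the infimum, over all sweepouts, of the supremum of the perimeters. The following result of minimax theory goes back to J.~Pitts and to E.~Calabi and J.~Cao.

\begin{theorem}[see \cite{CC,BS,CM}]
Every smooth metric on $S^2$ satisfies $\sys(g)\leq\dias(g)$.
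\end{theorem}

\noindent{\bf Inner parallel sets.} Write $\kappa=K\,d\A$ for the curvature measure. For an open set $D$ and $s\geq0$, put
$$
D_s=\{x\in D\mid d(x,\partial D)>s\}.
$$

\begin{theorem}[Fiala, Hartman; see \cite{Ha} and {\cite[Chapter 4]{SST}}]\label{FH}
Let $D$ be an open disc with piecewise smooth boundary of length $P$. If $D_s\neq\emptyset$, then
$$
\Per(D_s)\leq P+\int_0^s\bigl(\kappa(D_\sigma)-2\pi\bigr)\,d\sigma .
$$
\end{theorem}

The references treat smooth boundaries and almost every $s$, with $2\pi\chi(D_\sigma)$ in place of $2\pi$. Here the complement of $D_\sigma$ is connected, so $\chi(D_\sigma)\geq1$. The other values of $s$, and boundaries with corners, follow by exhaustion from inside and lower semicontinuity of the perimeter.

Call a closed curve {\it generic} if it is smooth and immersed, with only transverse double points. Its {\it faces}, the components of its complement, are discs. The next lemma is in the spirit of Poincar\'e's idea of looking for closed geodesics among curves that halve the curvature (see \cite{Cr82}).

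\begin{lemma}\label{faces}
For every generic closed curve $c$,
$$
\dias(g)\leq \operatorname{length}(c)+\sum_{D}\int_0^\infty\bigl(\kappa(D_\sigma)-2\pi\bigr)_+\,d\sigma ,
$$
where $D$ runs over the faces of $c$.
\end{lemma}

\begin{pf}
Colour the faces black and white, so that adjacent faces have different colours. The perimeters of the faces of either colour add up to the length of $c$. Take the union of the sets $D_s$ over the black faces, with $s$ decreasing to $0$. Continue with the complement of the union of the sets $D_s$ over the white faces, with $s$ increasing from $0$. Level sets of a distance function have zero area, so this is a sweepout. Theorem \ref{FH} bounds its perimeters.
\end{pf}

\noindent{\bf Convergence with a lower curvature bound.} Let $o_0,o_1,o_2$ be the vertices of $\Sigma$.

\begin{theorem}[see \cite{BGP} and \cite{AZ,LP}]\label{conv}
If smooth spheres with $K\geq-\Lambda$ converge to $\Sigma$, then their areas tend to $\sqrt3/2$, and their curvature measures converge weakly to $\frac{4\pi}3(\delta_{o_0}+\delta_{o_1}+\delta_{o_2})$.
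\end{theorem}

Choose points $x_j\in(S^2,g_n)$ converging to $o_j$. The total variation of $\kappa$ is at most $4\pi+\sqrt3\Lambda$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{weak}
\int\varphi\,d\kappa=\frac{4\pi}{3}\sum_j\varphi(x_j)+o(1),
\end{equation}
uniformly over functions $\varphi$ with values in $[0,1]$ and a given Lipschitz constant. We may assume that the diameter is at most $2$. The Bishop--Gromov inequality then gives
\begin{equation}\label{BG}
C^{-1}s^2\leq\A\bigl(B(x,s)\bigr)\leq Cs^2\qquad(0<s\leq2).
\end{equation}

\noindent{\bf The covering torus.} Let
$$
T=\C/(\sqrt3\,\Z+\sqrt3\,e^{i\pi/3}\Z),
$$
with coordinate $w$ and flat area $3\sqrt3/2$. The rotation $w\mapsto e^{2i\pi/3}w$ has three fixed points, $p_0=0$, $p_1=e^{i\pi/6}$ and $p_2=i$, and the quotient is $\Sigma$. We write the quotient map as a holomorphic map
$$
\varpi:T\to\C\cup\{\infty\},\qquad \varpi(p_0)=1,\quad\varpi(p_1)=0,\quad\varpi(p_2)=\infty .
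$$
It has local degree $3$ at each $p_j$. The horizontal lines $\{\Im w=t\}$, for $t\in\R/\frac32\Z$, are closed, of flat length $\sqrt3$, and $p_j$ lies at height $j/2$. The line $t=0$ is mapped bijectively onto the doubled altitude of $\Sigma$ through $\varpi(p_0)$, which is the unit circle.

Given a conformal coordinate $\zeta$ on $(S^2,g)$, we write
$$
\varpi^*g=\rho^2|dw|^2,\qquad v=\log\rho,\qquad \ell(t)=\int_0^{\sqrt3}\rho(x+it)\,dx .
$$
Let $m=K\rho^2\,dx\,dy$ be the lifted curvature measure. It is invariant under the rotation, and
\begin{equation}\label{poisson}
-\Delta v=m-4\pi\sum_j\delta_{p_j},\qquad |m|(T)\leq C,\qquad m^-\leq\Lambda\rho^2\,dx\,dy .
\end{equation}
Since $\A(g)=\sqrt3/2$, the mean value of $\rho^2$ on $T$ is $1$. Hence
\begin{equation}\label{loewner}
\int_T(\rho-1)^2=2\int_0^{3/2}\bigl(\sqrt3-\ell(t)\bigr)\,dt .
\end{equation}
This is Loewner's argument with its remainder term (compare \cite{HKK}).

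\subsection{Locating the curvature}

Identify $(S^2,g_n)$ conformally with the round sphere, so that $x_0,x_1,x_2$ are three fixed, equally spaced points of the equator. A {\it round disc} is a closed disc for the round metric.

\begin{lemma}\label{small}
{\rm(a)} If $\epsilon_n\to0$, the round diameter of the $g_n$-ball $B(x_j,\epsilon_n)$ tends to $0$.

{\rm(b)} If the radii of a sequence of round discs tend to $0$, so do their $g_n$-diameters.
\end{lemma}

\begin{pf}
(a) Interpolate logarithmically in the distance to $x_j$, between the value $1$ on $B(x_j,\epsilon_n)$ and the value $0$ outside $B(x_j,1/3)$. By (\ref{BG}), the resulting function has Dirichlet energy $O(1/|\log\epsilon_n|)$. It vanishes on a minimizing geodesic joining the other two points. The energy is conformally invariant. On the round sphere, the capacity of two continua is bounded below in terms of the smaller of their diameters (see \cite{Va}). This proves (a).

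(b) Let $a\to0$ be the radius. By the Cauchy--Schwarz inequality, some concentric circle $c$ of radius between $a$ and $\sqrt a$ has $g_n$-length $O(|\log a|^{-1/2})$. After extraction, $c$ converges to a point $o\in\Sigma$. The outside of $c$ contains two of the points $x_j$, and one of them stays away from $c$. Suppose that the inside also contained a point staying away from $c$. The limits of these two points can be joined in $\Sigma\setminus\{o\}$. For large $n$, the points themselves could then be joined without crossing $c$, which is absurd. So the inside of $c$ lies within distance $o(1)$ of $c$.
\end{pf}

Fix disjoint round discs $U_j$ centred at the points $x_j$. Among the round discs with centre in $U_j$ and curvature at least $7\pi/6$, choose one of least radius $s_j$. We call it the {\it core} $Q_j$. Since $g_n$ is smooth, $s_j>0$.

If $\epsilon_n\to0$ slowly enough, then $\kappa(B(x_j,\epsilon_n))\to4\pi/3$. By Lemma \ref{small}, this ball lies in a round disc whose radius and $g_n$-area tend to $0$. As $K\geq-\Lambda$, that disc has curvature at least $4\pi/3-o(1)$. Therefore $s_j\to0$, and the $g_n$-diameter of $Q_j$ tends to $0$. By Theorem \ref{conv}, a set of small diameter with curvature at least $7\pi/6$ must be close to a vertex. By Lemma \ref{small}(a), this vertex is $o_j$ in the case of $Q_j$. Thus $Q_j$ shrinks to $x_j$ for both metrics.

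\begin{lemma}\label{twocores}
The following holds for $n$ large. Let $D$ be a face of a generic curve of length at most $2$, and let $s\geq0$. If $D_s$ is disjoint from two of the cores, then $\kappa(D_s)\leq2\pi$.
\end{lemma}

\begin{pf}
We may assume that $D_s\neq\emptyset$. For $0<\sigma<1$, put $\varphi=(1-d(\cdot,D_s)/\sigma)_+$. The set $\{\varphi>0\}\setminus D_s$ is contained in
$$
\{x\in D\mid s-\sigma<d(x,\partial D)\leq s\}\ \cup\ \{x\mid d(x,\partial D)<\sigma\}.
$$
Theorem \ref{FH} bounds the perimeters of all inner parallel sets of $D$ by a constant. So the first set has area at most $C\sigma$, by the coarea formula. The second is covered by $C/\sigma$ balls of radius $2\sigma$, so it also has area at most $C\sigma$.

Let $Q_i$ and $Q_j$ be the two cores. The oscillation of $\varphi$ on each of them is $o(1)$, so
$$
\int\varphi\,d\kappa\geq\kappa(D_s)+\frac{7\pi}6\bigl(\varphi(x_i)+\varphi(x_j)\bigr)-C\Lambda\sigma-o(1).
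$$
Comparing with (\ref{weak}), we get $\kappa(D_s)\leq\frac{4\pi}3+\frac\pi3+C\Lambda\sigma+o(1)$. It suffices to fix $\sigma$ so that $C\Lambda\sigma<\pi/6$.
\end{pf}

After extraction and relabelling, $s_0=\max_js_j$. Let $\zeta_0$ be the conformal coordinate in which the centres of $Q_0,Q_1,Q_2$ are $1,0,\infty$. The M\"obius transformations defining $\zeta_0$ converge as $n\to\infty$. Hence there is a constant $c_1$ such that
$$
Q_0\subset\{|\zeta_0-1|<c_1s_0\},\qquad Q_1\subset\{|\zeta_0|<c_1s_0\},\qquad Q_2\subset\{|\zeta_0|^{-1}<c_1s_0\}.
$$
We call a coordinate {\it admissible} if it has the form $\zeta=\zeta_0/\lambda$, with $\lambda$ real and $|\lambda-1|\leq c_1s_0$. Since $\varpi$ has local degree $3$ at $p_j$, there is a constant $c_2$ such that, on setting
$$
r=c_2\,s_0^{1/3},
$$
we have $\varpi^{-1}(Q_j)\subset D(p_j,r)$ in every admissible coordinate. Here $D(p,r)$ denotes the closed flat disc.

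\subsection{Proof of inequality (\ref{upper})}

In this subsection $\zeta$ is any admissible coordinate.

\begin{lemma}\label{loops}
Every non-contractible piecewise smooth loop in $T$ which avoids the three discs $D(p_j,r)$ has length at least $\sqrt3$ for $\varpi^*g$.
\end{lemma}

\begin{pf}
Suppose that such a loop is shorter. After a small perturbation, its projection $c$ is generic. Each of the connected sets $\varpi(D(p_j,r))$ lies in a face of $c$.

No face contains two of these sets. Otherwise $c$ would avoid an embedded arc joining two branch values and missing the third. The complement of this arc is a disc containing one branch value. Its preimage in $T$ is again a disc, so the loop would be contractible.

Every face is therefore disjoint from two cores. Lemmas \ref{faces} and \ref{twocores} give $\dias(g)<\sqrt3$, against our assumption.
\end{pf}

It follows that $\ell(t)\geq\sqrt3$ whenever $t$ is at distance more than $r$ from $\frac12\Z$. To treat the other lines, put $E=\|\rho-1\|_{L^2(T)}$. By averaging over the radii, for each $j$ there is a circle centred at $p_j$, of radius in $(r,2r)$, whose length for $\varpi^*g$ is at most
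\begin{equation}\label{circle}
\frac1r\int_{D(p_j,2r)}\rho\leq C(r+E).
\end{equation}
If $|t-j/2|\leq r$, replace the chord that this circle cuts on the line $\{\Im w=t\}$ by an arc of the circle. Lemma \ref{loops} applies to the new loop and gives
$$
\ell(t)\geq\sqrt3-C(r+E).
$$
These values of $t$ form a set of measure $6r$. So (\ref{loewner}) yields $E^2\leq Cr(r+E)$, that is,
\begin{equation}\label{L2}
\|\rho-1\|_{L^2(T)}\leq Cr .
\end{equation}
Consequently $\int(\sqrt3-\ell)_+\leq Cr^2$. By (\ref{loewner}) again, $\int(\ell-\sqrt3)\leq0$. This proves (\ref{upper}).

\bigskip

We now convert (\ref{L2}) into estimates on $v$ and $m$, which we regard as periodic objects on $\C$. Put
$$
\psi(a)=e^a-1-a .
$$
This function is non-negative and strictly convex. Its power series shows that $\psi(a)\leq\psi(|a|)$, and that $\psi(\theta a)\leq\theta^2\psi(a)$ for $a\geq0$ and $0\leq\theta\leq1$.

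\begin{lemma}\label{pot}
Let $B\subset\C$ be a disc of radius $\sigma\in[r,1]$.

{\rm(a)} We have $\int_B|v|\leq Cr\sigma$.

{\rm(b)} Suppose that $\sigma\leq1/4$ and that the concentric disc $4B$ contains no branch point. Put $\theta=r/\sigma+\sigma^2$. Then $|m|(2B)\leq C\theta$.

{\rm(c)} If moreover $\theta$ is less than a suitable constant, then $\int_I\psi(v)\leq C\sigma\theta^2$ for every diameter $I$ of $B$.
\end{lemma}

\begin{pf}
(a) By (\ref{poisson}), $v$ is, up to a constant, the Green potential of a measure of bounded total variation. Every translate of the Green function of $T$ differs from its mean on $B$ by at most $C\sigma$ in $L^2(B)$. Hence $\|v-v_B\|_{L^2(B)}\leq C\sigma$, where $v_B$ is the mean of $v$ on $B$.

By (\ref{L2}), the set $B\cap\{|v|>1\}$ has measure at most $Cr^2$. Enlarging $B$ by a fixed factor if necessary, we may assume that this is at most half the measure of $B$. Then $|v_B|\leq C$, so $\|v\|_{L^2(B)}\leq C\sigma$. The Cauchy--Schwarz inequality bounds the integral of $|v|$ over $B\cap\{v<-1\}$ by $Cr\sigma$. Elsewhere $|v|\leq C|\rho-1|$, and (\ref{L2}) gives the same bound.

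(b) Take a cut-off function $\varphi$, equal to $1$ on $2B$ and supported in $4B$, with $|\Delta\varphi|\leq C\sigma^{-2}$. By (a),
$$
\Bigl|\int\varphi\,dm\Bigr|=\Bigl|\int v\,\Delta\varphi\Bigr|\leq \frac{Cr}{\sigma}.
$$
Also $m^-(4B)\leq\Lambda\int_{4B}\rho^2\leq C\sigma^2$. These two bounds give (b).

(c) On $2B$, write $v=P+h$, where
$$
P(w)=\frac1{2\pi}\int_{2B}\log\frac{4\sigma}{|w-b|}\,dm(b)
$$
and $h$ is harmonic. The means of $|P|$ and $|v|$ on $2B$ are at most $C\theta$, so $|h|\leq C\theta$ on $B$. Thus, for some probability measure $\mu$ on $2B$,
$$
|v(w)|\leq C\theta\int\Bigl(1+\log\frac{4\sigma}{|w-b|}\Bigr)d\mu(b)\qquad(w\in B).
$$
If $2C\theta\leq1$, Jensen's inequality and the properties of $\psi$ give
$$
\psi(v(w))\leq(2C\theta)^2\int\Bigl(\frac{4e\sigma}{|w-b|}\Bigr)^{1/2}d\mu(b).
$$
Integrating over $I$ proves (c).
\end{pf}

Let $R$ be large and fixed. Cover the set $\{x\in\R\mid Rr/2\leq|x|\leq\sqrt3/2\}$, with bounded overlap, by diameters of discs with real centre $x$ and radius $\sigma=\min(|x|/10,r^{1/3})$. For these discs $\theta\leq2r/\sigma$. There are $O(1)$ of them in each dyadic range of radii below $r^{1/3}$, and $O(r^{-1/3})$ of radius $r^{1/3}$. Summing Lemma \ref{pot}(c) and (b), we obtain
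\begin{equation}\label{far1}
\frac1r\int_{Rr\leq|x|\leq\sqrt3/2}\psi(v(x))\,dx\leq\frac CR+Cr^{1/3}
\end{equation}
and, in $T$, for $0<\tau\leq R/20$,
\begin{equation}\label{far2}
|m|\bigl(\{|\Im w|\leq\tau r\}\setminus D(0,Rr)\bigr)\leq\frac CR+Cr^{1/3}.
\end{equation}
The constant $C$ does not depend on $R$ or $\tau$.

\subsection{The central circle}

\begin{lemma}\label{central}
There is an admissible coordinate for which $\ell(0)\geq\sqrt3-Cr^2$.
\end{lemma}

\begin{pf}
We first show that the disc $W=\{|\zeta_0|<1+c_1s_0\}$ has curvature greater than $2\pi$. Take a smooth cut-off function $\varphi$, equal to $1$ for $|\zeta_0|\leq1-2\sigma$ and to $0$ for $|\zeta_0|\geq1-\sigma$. By Lemma \ref{pot}(a), applied in the coordinate $\zeta_0$, the function $v$ tends to $0$ in $L^1(T)$. So (\ref{poisson}) gives $\int\varphi\,d\kappa\to4\pi/3$. Since $Q_0\subset W$,
$$
\kappa(W)\geq\frac{4\pi}3+\frac{7\pi}6-\Lambda\,\A\bigl(\{1-2\sigma\leq|\zeta_0|\leq1+\sigma\}\bigr)-o(1).
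$$
By (\ref{L2}), the last area converges to the corresponding area in $\Sigma$, which is small with $\sigma$. Hence $\kappa(W)>2\pi$.

The same argument applies to $\{|\zeta_0|>1-c_1s_0\}$. By continuity, there is an admissible coordinate $\zeta$ in which both discs bounded by the unit circle have curvature exactly $2\pi$. We use this coordinate from now on.

Next, every point of $Q_0$ is within $g$-distance $Cr$ of the unit circle. Indeed, the circle around $p_0$ used in (\ref{circle}) projects to a curve of length at most $Cr$. This curve meets the unit circle. It bounds a disc which contains $Q_0$ and has area at most $Cr^2$, by (\ref{L2}). By the lower bound in (\ref{BG}), that disc contains no ball of radius larger than $Cr$.

We may assume that $\ell(0)\leq2$. Let $D$ be either side of the unit circle. It is disjoint from one of $Q_1,Q_2$. For $s\geq Cr$, the set $D_s$ is also disjoint from $Q_0$, so $\kappa(D_s)\leq2\pi$ by Lemma \ref{twocores}. For smaller $s$,
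$$
\kappa(D_s)\leq2\pi+\Lambda\,\A(D\setminus D_s)\leq2\pi+Cs .
$$
Lemma \ref{faces} now gives $\sqrt3\leq\dias(g)\leq\ell(0)+Cr^2$.
\end{pf}

\subsection{Proof of (\ref{lower})}

We magnify $T$ around $p_0=0$ by the factor $1/r$. Let $\tilde v(w)=v(rw)$, and let $\tilde m$ be the image of $m$ under this dilation. The negative part of $\tilde m$ tends to $0$ on bounded sets. After extraction, $\tilde m$ converges weakly on compact sets to $4\pi\nu$, where $\nu$ is a positive measure on $\C$, invariant under the rotation of order $3$.

Test (\ref{poisson}) against a cut-off function at scale $\sigma r$ around $0$, and use Lemma \ref{pot}(a). In the limit we find that $\nu$ is a probability measure, and that
\begin{equation}\label{tail}
\nu(\{|b|\geq\sigma\})\leq C/\sigma\qquad(\sigma\geq1).
\end{equation}

{\it The measure $\nu$ is not carried by a single orbit of the rotation.} Suppose that it is carried by the orbit of $b_0$. Near $0$ we have $\varpi(w)=1+cw^3+O(w^6)$, with $c\neq0$. For every $\eta>0$, the curvature of the disc $\{|\zeta-1-cr^3b_0^3|\leq\eta r^3\}$ would then tend to $4\pi/3$. This is a round disc of radius at most $C\eta s_0$, with centre in $U_0$. For small $\eta$, this contradicts the minimality of $s_0$.

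\bigskip

For $b\in\C$, define
$$
v_b(w)=-\frac23\log\Bigl|1-\frac{b^3}{w^3}\Bigr|,\qquad\text{and put}\qquad v_\infty=\int v_b\,d\nu(b).
$$
The metric $e^{2v_b}|dw|^2$ is the lift of a flat cone of angle $2\pi/3$ whose apex has been moved to $b^3$. By (\ref{tail}), the function $v_\infty$ is locally integrable, and $-\Delta v_\infty=4\pi(\nu-\delta_0)$.

\begin{lemma}\label{nonlinear}
The integral $N=\int_\R\psi(v_\infty(x))\,dx$ is finite, and along a subsequence
$$
\limsup_{n\to\infty}\ \frac1r\int_{-\sqrt3/2}^{\sqrt3/2}\psi(v(x))\,dx\leq N .
$$
\end{lemma}

\begin{pf}
By Lemma \ref{pot}(a), the mean of $|\tilde v|$ on $D(0,\sigma)$ is at most $C/\sigma$ for each fixed $\sigma\geq1$. Since the Laplacians are bounded measures, a subsequence converges in $L^1_{\rm loc}(\C)$. Its limit differs from $v_\infty$ by a harmonic function.

The mean of $|v_b|$ on $D(0,\sigma)$ is at most $C|b|^2/\sigma^2$ if $|b|\leq\sigma$, and at most $C(1+\log(|b|/\sigma))$ otherwise. By (\ref{tail}), the mean of $|v_\infty|$ on $D(0,\sigma)$ therefore tends to $0$ as $\sigma\to\infty$. So the harmonic function vanishes, and $\tilde v\to v_\infty$ in $L^1_{\rm loc}$.

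Fix $R$, and a radial cut-off function $0\leq\varphi\leq1$ equal to $1$ on $D(0,2R)$. In the interior of that disc,
$$
\tilde v(w)=2\log|w|-\frac1{2\pi}\int\log|w-b|\,\varphi(b)\,d\tilde m(b)+h(w),
$$
where the harmonic functions $h$ converge locally uniformly. The map $b\mapsto\log|\cdot-b|$ is continuous with values in $L^2([-R,R])$. Hence $\tilde v\to v_\infty$ in $L^2([-R,R])$.

We also need uniform integrability of $e^{\tilde v}$ on this segment. The contribution of $\tilde m^-$ to $\tilde v$ is bounded above there. The measure $\varphi\,\tilde m^+$ is rotation invariant, of mass $4\pi a$ with $a\leq1+o(1)$. Let $\mu$ be its normalization to a probability measure. With $q=6/5$, Jensen's inequality gives
$$
e^{q\tilde v(x)}\leq C_R\,|x|^{2q}\int|x^3-b^3|^{-2aq/3}\,d\mu(b)\qquad(|x|\leq R).
$$
Since $q\geq1$ and $2aq/3\leq9/10$, the substitution $y=x^3$ shows that the integral of the right-hand side over $[-R,R]$ is bounded. Thus $e^{\tilde v}$ is bounded in $L^q([-R,R])$, and $\psi(\tilde v)\to\psi(v_\infty)$ in $L^1([-R,R])$.

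Both assertions now follow from (\ref{far1}), on letting $R\to\infty$.
\end{pf}

The next lemma is the gain announced in the introduction.

\begin{lemma}\label{gain}
We have $\displaystyle N<2\pi\int|\Im b|\,d\nu(b)$, where the right-hand side may be infinite.
\end{lemma}

\begin{pf}
Since $N<\infty$, we may assume that the right-hand side is finite. We use the elementary principal value
$$
\int_\R(\log|x-b|-\log|x|)\,dx=\pi|\Im b| .
$$
Summing over the three cube roots of $b^3$, and using the invariance of $\nu$, we get
$$
-\int\Bigl(\int_\R v_b(x)\,dx\Bigr)d\nu(b)=2\pi\int|\Im b|\,d\nu(b).
$$
Moreover, the substitution $y=x^3$ gives
\begin{align*}
\int_\R\bigl(e^{v_b(x)}-1\bigr)dx&=\frac13\int_\R\bigl(|y-b^3|^{-2/3}-|y|^{-2/3}\bigr)dy\\
&\leq\frac13\int_\R\bigl(|y-\Re b^3|^{-2/3}-|y|^{-2/3}\bigr)dy=0 .
\end{align*}
These integrals converge absolutely, and the inequality is strict unless $b^3$ is real. By Jensen's inequality,
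$$
N\leq\int\Bigl(\int_\R\psi(v_b(x))\,dx\Bigr)d\nu(b)\leq2\pi\int|\Im b|\,d\nu(b).
$$
Suppose that both inequalities are equalities. Then $b^3$ is real for $\nu$-almost every $b$. Also, for almost every $x$, the function $b\mapsto|x^3-b^3|$ is constant $\nu$-almost everywhere. It follows that $b^3$ is constant $\nu$-almost everywhere. So $\nu$ is carried by one orbit, which we have excluded.
\end{pf}

It remains to compare the central line with its neighbours. Let
$$
V(t)=\int_0^{\sqrt3}v(x+it)\,dx .
$$
By (\ref{poisson}), $-V''$ is the image of the measure $m-4\pi\sum_j\delta_{p_j}$ under the height function. Hence, for $0<t<1/2$,
$$
\frac{V(t)+V(-t)}2-V(0)=2\pi t-\frac12\int_T\bigl(t-|\Im b|\bigr)_+\,dm(b).
$$
Take $t=\tau r$ with $\tau$ fixed. The convergence of $\tilde m$ and the bound (\ref{far2}) give
\begin{equation}\label{linear}
\frac1r\Bigl(\frac{V(\tau r)+V(-\tau r)}2-V(0)\Bigr)\longrightarrow2\pi\int\min(\tau,|\Im b|)\,d\nu(b).
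\end{equation}
By Lemma \ref{gain} and monotone convergence, there are $\tau_0>0$ and $c>0$ such that this limit is at least $N+c$ for all $\tau\geq\tau_0$.

Since $e^v=1+v+\psi(v)$ and $\psi\geq0$, we have
$$
\ell(\pm\tau r)\geq\sqrt3+V(\pm\tau r),\qquad
\ell(0)=\sqrt3+V(0)+\int_{-\sqrt3/2}^{\sqrt3/2}\psi(v(x))\,dx .
$$
Combine these with (\ref{linear}) and Lemmas \ref{central} and \ref{nonlinear}. For every $\tau\geq\tau_0$ we obtain
$$
\liminf_{n\to\infty}\ \frac1r\Bigl(\frac{\ell(\tau r)+\ell(-\tau r)}2-\sqrt3\Bigr)\geq c .
$$
By Fatou's lemma, for every $\tau_1>\tau_0$,
$$
\liminf_{n\to\infty}\ \frac1{r^2}\int_0^{3/2}\bigl(\ell(t)-\sqrt3\bigr)_+\,dt\geq2c\,(\tau_1-\tau_0).
$$
As $\tau_1$ is arbitrary, this is (\ref{lower}). It contradicts (\ref{upper}), which proves the proposition and the theorem.

\section{Systolic area and thin convex surfaces}

To prove the corollary, we combine the theorem with a classical result of plane geometry.

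\begin{theorem}[J.~P\'al \cite{Pa}]
A planar convex body of minimal width $w$ has area at least $w^2/\sqrt3$. Equality holds only for the equilateral triangle.
\end{theorem}

Suppose that the corollary is false. Then there are smooth convex bodies $P_n\subset\R^3$ of diameter $1$, whose minimal widths tend to $0$, and whose boundaries satisfy $\SS(\partial P_n)\leq1/(2\sqrt3)$. After translation and extraction, they converge in the Hausdorff topology to a convex set $P$ of diameter $1$ contained in a plane.

A family of parallel planes defines a sweepout of $\partial P_n$. So the systole of $\partial P_n$ is at most the largest perimeter of a section in any such family. We distinguish two cases.

\medskip

\noindent{\it First case: $P$ is a segment.} Cut $P_n$ by the planes orthogonal to one of its diameters. The perimeter of the section is a concave function on an interval of length $1$, and its maximum $p_n$ tends to $0$. By the coarea formula, $\A(\partial P_n)\geq p_n/2$. Thus $\SS(\partial P_n)\geq1/(2p_n)\to\infty$, a contradiction.

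\medskip

\noindent{\it Second case: $P$ is two-dimensional.} Let $w$ be its minimal width within its plane. Cut $P_n$ by the planes parallel to both the direction of this width and the normal to $P$. The perimeter of each section is at most that of the orthogonal projection of $P_n$ onto such a plane, which tends to $2w$. The area of $\partial P_n$ tends to twice that of $P$. Hence
$$
\frac1{2\sqrt3}\geq\liminf_{n\to\infty}\SS(\partial P_n)\geq\frac{2\,\A(P)}{4w^2}.
$$
By P\'al's theorem, $P$ is an equilateral triangle, and its side is $1$. By Alexandrov's convergence theorem for convex surfaces \cite{Al}, the intrinsic metrics of the $\partial P_n$ converge to the doubly covered triangle $\Sigma$. Our theorem, with $\Lambda=0$, then gives $\SS(\partial P_n)>1/(2\sqrt3)$ for large $n$. This contradiction proves the corollary.

\section{Remarks and perspectives}

\noindent 1). The theorem shows that smooth counterexamples to the Calabi--Croke conjecture can converge to $\Sigma$ only if the minimum of their curvature tends to $-\infty$. Does the inequality for the systole hold near $\Sigma$ with no curvature assumption at all? Our proof uses the lower bound throughout. In particular, it makes the blow-up measure $\nu$ positive, which is what allows Jensen's inequality in Lemma \ref{gain}.

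\medskip

\noindent 2). The number $\epsilon$ is obtained by compactness. An explicit value would be useful for the convex case of the conjecture. If $\Sigma$ is the only extremal convex sphere, the inequality is strict outside the neighbourhood provided by the theorem. One may then hope to check it there by a finite computation, which could never succeed near the equality case.

\medskip

\noindent 3). Lemma \ref{loops} is specific to spheres whose curvature concentrates near three points. On the round sphere, whatever three branch points are chosen, the covering torus has a non-contractible loop of length at most $4\pi/3$, namely a doubled segment joining the two closest of them. A proof of the global conjecture must therefore bring in other curves. How to pass from the three families of closed lines on $\Sigma$ to the great circles of the round sphere remains open.

\begin{thebibliography}{99}

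\bibitem{ABHS} A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz, P.~A.~S.~Salom\~ao, {\it A systolic inequality for geodesic flows on the two-sphere}, Math. Ann. 367 (2017).

\bibitem{Al} A.~D.~Alexandrov, {\it Intrinsic geometry of convex surfaces}, Selected Works, Part II, Chapman \& Hall/CRC, 2006.

\bibitem{AZ} A.~D.~Alexandrov, V.~A.~Zalgaller, {\it Intrinsic geometry of surfaces}, Transl. Math. Monographs 15, Amer. Math. Soc., 1967.

\bibitem{Ba06} F.~Balacheff, {\it Sur la systole de la sph\`ere au voisinage de la m\'etrique standard}, Geom. Dedicata 121 (2006).

\bibitem{Ba10} F.~Balacheff, {\it A local optimal diastolic inequality on the two-sphere}, J. Topol. Anal. 2 (2010).

\bibitem{BS} F.~Balacheff, S.~Sabourau, {\it Diastolic and isoperimetric inequalities on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{BGP} Yu.~Burago, M.~Gromov, G.~Perelman, {\it A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).

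\bibitem{CC} E.~Calabi, J.~Cao, {\it Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992).

\bibitem{CM} O.~Chodosh, C.~Mantoulidis, {\it The $p$-widths of a surface}, Publ. Math. IH\'ES 137 (2023).

\bibitem{Cr82} C.~Croke, {\it Poincar\'e's problem and the length of the shortest closed geodesic on a convex hypersurface}, J. Differential Geom. 17 (1982).

\bibitem{Cr88} C.~Croke, {\it Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988).

\bibitem{Ha} P.~Hartman, {\it Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964).

\bibitem{HKK} C.~Horowitz, K.~Usadi Katz, M.~Katz, {\it Loewner's torus inequality with isosystolic defect}, J. Geom. Anal. 19 (2009).

\bibitem{LP} N.~Lebedeva, A.~Petrunin, {\it Curvature tensor of smoothable Alexandrov spaces}, Geom. Topol. 28 (2024).

\bibitem{Pa} J.~P\'al, {\it Ein Minimumproblem f\"ur Ovale}, Math. Ann. 83 (1921).

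\bibitem{Ro} R.~Rotman, {\it The length of a shortest closed geodesic and the area of a $2$-dimensional sphere}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{Sa} S.~Sabourau, {\it Local extremality of the Calabi--Croke sphere for the length of the shortest closed geodesic}, J. London Math. Soc. 82 (2010).

\bibitem{SST} K.~Shiohama, T.~Shioya, M.~Tanaka, {\it The geometry of total curvature on complete open surfaces}, Cambridge Tracts in Math. 159, 2003.

\bibitem{Va} J.~V\"ais\"al\"a, {\it Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
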